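\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hyper}[2]{{}_{#1}F_{#2}}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\title{Differential Galois Groups of Macdonald's Hypergeometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Macdonald's hypergeometric series $\hyper pq(x_1,\dots,x_n;\alpha)$ interpolate
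between the hypergeometric functions of real, complex and quaternionic matrix
argument. In the complex case $\alpha=1$ they are determinants of classical
hypergeometric functions. Differential equations for all $p$, $q$ and $\alpha$
were found recently by Chen and Sahi, who asked about the ideal of all such
equations.

We compute the differential Galois group up to scalars. For $q\geq2$,
$1/\alpha\notin\Z$ and generic parameters, it contains $SL_{(q+1)^n}$. This
determines every algebraic differential equation of the series, linear or not. It
also shows that the series can be expressed through holonomic functions of fewer
variables if and only if $1/\alpha$ is an integer, and in that case we give the
expression. In particular, for real symmetric matrices and $q\geq2$ there is no
determinantal or Pfaffian formula with such entries.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the hypergeometric series $\hyper pq(x;\alpha)$ in $n$ variables
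that Macdonald \cite{Mac-HG} attached to Jack polynomials. He asked for differential
equations that characterize them, and Chen and Sahi \cite{CS} supplied such
equations for all $p$ and $q$. Two questions come next. Which other equations do the
series satisfy? And are they new functions, or can they be built from functions of
fewer variables, as happens for $\alpha=1$? Both questions are governed by the
differential Galois group.

Theorem~A computes this group, up to scalars, for generic parameters. It is a
higher-rank counterpart of the generic case of the theorems of Beukers--Heckman and
Katz. Theorem~B answers the first question and Theorem~C the second. The second
answer depends on the arithmetic of $\alpha$: the complex and quaternionic cases
reduce to one variable, and the real case does not.

We review the background in Sections~\ref{ss:one} and~\ref{ss:higher} and state the
theorems in Section~\ref{ss:main}. Earlier work, the method and the plan of the
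paper are described in Sections~\ref{ss:prev}--\ref{ss:org}.

\subsection{The rank-1 theory}\label{ss:one}
Let $p\leq q+1$, and put $N=q+1$ and $\vartheta=z\,d/dz$. The classical series
$\hyper pq(z)$ is annihilated by an operator of the form
\begin{equation}\label{eq:classical}
 \prod_{c=1}^N(\vartheta-r_c)-\prod_{k=1}^p(\vartheta-u_k)\circ z .
\end{equation}
This operator is irreducible exactly when no $r_c-u_k$ is an integer. Its
differential Galois group records the algebraic relations among its solutions and
their derivatives. Schwarz found the cases in which the group of $\hyper21$ is
finite. The general computation is due to Beukers and Heckman \cite{BH} for $p=N$
and to Katz \cite[Chapter~3]{Katz} for all $p$. Generically the group contains
$SL_N$.

\subsection{The higher-rank theory}\label{ss:higher}
Fix $\alpha>0$ and put $\theta=1/\alpha$. Let $x=(x_1,\dots,x_n)$,
$\ua=(a_1,\dots,a_p)\in\C^p$ and $\ub=(b_1,\dots,b_q)\in\C^q$. Macdonald's series is
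\begin{equation}\label{eq:F}
 F(x)=\hyper pq(\ua;\ub;x;\alpha)
 =\sum_\lambda\frac{(\ua)_\lambda}{(\ub)_\lambda}\,\frac{P_\lambda(x)}{h_\lambda},
\end{equation}
in notation recalled in Section~\ref{sec:pre}. It converges near the origin when
$p\leq q+1$ \cite{Kan}. The values $\alpha=2,1,\frac12$ give the hypergeometric
functions of a real symmetric, complex Hermitian and quaternionic Hermitian matrix
with eigenvalues $x$. The real case is the one used in multivariate statistics.

For $\alpha=1$, Gross and Richards \cite{GR} wrote $F$ as a determinant of classical
series divided by the Vandermonde product $\Delta=\prod_{i<j}(x_i-x_j)$. In random
matrix theory, determinants for complex matrices usually turn into Pfaffians for real
ones. One might therefore hope for a Pfaffian formula at $\alpha=2$.

\subsection{Main results}\label{ss:main}
Throughout, $n\geq2$, $q\geq1$, $N=q+1$ and $p\leq N$. Put $K=\C(x_1,\dots,x_n)$,
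$\partial_i=\partial/\partial x_i$ and $\vartheta_i=x_i\partial_i$. Define
\begin{equation}\label{eq:ru}
 r_c=1-b_c+(n-1)\theta\quad(c\leq q),\qquad r_N=0,\qquad u_k=1-a_k+(n-1)\theta .
\end{equation}
We call the parameters \textbf{generic} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] The $N(N-1)$ differences $r_c-r_d$, $c\neq d$, are pairwise distinct
 modulo $\Z+\Z\theta$.
\item[(G2)] For each $m\in\Z_{\geq0}^N$ with $m_1+\dots+m_N=n-1$, the ordinary
 operator \eqref{eq:classical} with $r+\theta m$ in place of $r$ has a Galois group
 containing $SL_N$.
\end{enumerate}
Condition (G2) can be decided from \cite{BH,Katz}. For any given $\alpha$, both
conditions hold when the $a_k$ and $b_c$ are linearly independent over $\Q$ modulo
$\Q+\Q\theta$. They also hold for suitable rational parameters, for instance for
$\hyper02(\frac17,\frac37;x;2)$ with any $n$. See Lemma~\ref{lem:generic}.

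In Section~\ref{sec:system} we write down $n$ differential operators
$L_1,\dots,L_n$ of order $N$ that annihilate $F$. Their common solutions form a space
$V$ of dimension $N^n$. Let $G\subseteq GL(V)$ be the differential Galois group of
this system over $K$.

\begin{thmA}
Let the parameters be generic. Suppose that $\theta\notin\Z$, and if $q=1$ suppose
also that $2\theta\notin\Z$. Then $G$ contains $SL(V)$.
\end{thmA}

\begin{thmB}
Under the hypotheses of Theorem~A, the $N^n$ functions
$\vartheta_1^{m_1}\cdots\vartheta_n^{m_n}F$, $0\leq m_i\leq q$, are algebraically
independent over $K$. The annihilator of $F$ in
$K\langle\partial_1,\dots,\partial_n\rangle$ is generated by $L_1,\dots,L_n$, and
every algebraic differential equation for $F$ over $K$ is a consequence of the
equations $L_iF=0$.
\end{thmB}

A function is \textbf{holonomic} if its partial derivatives span a finite-dimensional
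space over $K$. We call $F$ \textbf{decomposable} if it lies in the last field of a
tower $K\subseteq K_0\subseteq\dots\subseteq K_s$ of differential fields of
meromorphic germs of the following kind.
\begin{enumerate}
\item $K_0$ is generated by finitely many holonomic functions, each of which is
 independent of at least one of the variables.
\item $K_{j+1}$ is finite over $K_j$, or is generated over $K_j$ by the entries of a
 solution $y$ of an integrable system $\partial_iy=A_iy$ of size less than $N^n$
 with coefficients in $K_j$.
\end{enumerate}
This allows determinants with holonomic entries $f_j(x_i)$ and, for $n\geq3$,
Pfaffians with holonomic entries $g(x_i,x_j)$. It also allows any number of further
integrals, exponentials and algebraic operations.

\begin{thmC}
Let the parameters be generic. If $q\geq2$, then $F$ is decomposable if and only if
$1/\alpha$ is an integer. The same holds for $q=1$, provided that $2/\alpha$ is not
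an odd integer.
\end{thmC}

The decomposition for integral $1/\alpha$ is the explicit formula \eqref{eq:shift}.
The theorems do not cover non-generic parameters, the case where $q=1$ and $2/\alpha$
is odd, or the series in two alphabets.

\subsection{Previous results}\label{ss:prev}
For $\hyper21$ and its confluent forms, a system of $n$ equations goes back to
Muirhead \cite{Muirhead} when $\alpha=2$, and to Yan \cite{Yan} and Kaneko \cite{Kan}
for all $\alpha$. This system has rank $2^n$; see \cite{IKO,HNTT}. Beerends and Opdam
\cite{BO} related $\hyper21$ to the root system $BC_n$. Gupta and Richards \cite{GuR}
expressed the real $\hyper21$ at scalar matrices through classical functions.

For arbitrary $p$ and $q$, Chen and Sahi \cite{CS} characterize $F$ among symmetric
formal series by a single equation. In \cite[Section~5.1]{CS} they propose the study
of the ideal of all annihilating operators. Theorem~B determines this ideal for the
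one-alphabet series, with rational coefficients. Liu \cite{Liu} has recently
characterized $F$ among symmetric formal series by a system built from Dunkl
operators. The existence of such a system is therefore not new. We derive the form
that we need in Proposition~\ref{prop:eq}.

\subsection{Techniques}

\subsubsection{Theorem A}
We induct on $n$. Along $x_1=0$ the system splits into $N$ systems of the same type
in $n-1$ variables. In the $c$-th of them, $r_c$ is replaced by $r_c+\theta$. The
hypothesis on $\theta$ makes these systems inequivalent, even after twisting and
dualizing. The Goursat--Kolchin--Ribet lemma then puts a product of $N$ special
linear groups inside $G$. Interchanging $x_1$ and $x_2$ gives an operator that
normalizes $G$. A $2\times2$ computation shows that it mixes every pair of blocks.

Several ingredients are borrowed. The use of Goursat's lemma follows
\cite[Section~1.8]{Katz}. The equations come from conjugating the intertwiner of Knop
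and Sahi \cite{KS} by a diagonal operator, a device familiar from cyclotomic
Cherednik algebras \cite{BEF}. The quadratic relation for the interchange operator is
the usual Hecke relation for Knizhnik--Zamolodchikov monodromy \cite{GGOR,EGO}.

\subsubsection{Theorems B and C}
Theorem~B holds because $SL(V)$ is transitive on nonzero vectors. The negative part
of Theorem~C uses the simplicity of $PSL(V)$, as in Singer's work on ordinary
equations \cite{Singer}. The positive part uses Opdam's shift operators
\cite{Opdam89}.

\subsection{Organization}\label{ss:org}
Section~\ref{sec:pre} collects the known facts that we use.
Section~\ref{sec:system} constructs the system and describes it near $x_1=0$ and
$x_1=x_2$. Theorems~A and~B are proved in Section~\ref{sec:galois}, and Theorem~C in
Section~\ref{sec:reduction}. Section~\ref{sec:future} lists open cases.

\section{Preliminaries}\label{sec:pre}

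\subsection{Jack polynomials}
Partitions have at most $n$ parts. We write $P_\lambda=P_\lambda^{(\theta)}$ for the
monic Jack polynomial, and $a(s)$, $l(s)$ for the arm and leg of a box
\cite[VI.10]{Mac}. Put
\[
 h_\lambda=\prod_{s\in\lambda}\bigl(a(s)+1+\theta l(s)\bigr),\qquad
 (\ua)_\lambda=\prod_{k=1}^p\prod_{i=1}^n\bigl(a_k-(i-1)\theta\bigr)_{\lambda_i},
\]
and define $(\ub)_\lambda$ in the same way. Then $P_\lambda/h_\lambda$ is
$\alpha^{|\lambda|}J_\lambda/j_\lambda$ in the notation of \cite{CS}, and
$\sum_\lambda P_\lambda/h_\lambda=e^{x_1+\dots+x_n}$. The coefficients of $P_\lambda$
are rational in $\theta$ and regular for $\theta\geq0$. At $\theta=0$ one obtains the
monomial symmetric polynomial $m_\lambda$.

Condition (G1) implies $r_c-r_d\notin\Z+\Z\theta$ for $c\neq d$. In particular
$(\ub)_\lambda\neq0$ for generic parameters.

\subsection{Cherednik operators}
Let $s_{ij}$ be the transposition of $x_i$ and $x_j$, and let $s_i=s_{i,i+1}$. The
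\textbf{Cherednik operators}
\begin{equation}\label{eq:xi}
 \xi_i=\vartheta_i+\theta\sum_{j\neq i}\frac{x_{\min(i,j)}}{x_i-x_j}(1-s_{ij})
 +\theta(i-1)
\end{equation}
commute with each other and satisfy
\begin{equation}\label{eq:rel}
\begin{gathered}
 \xi_{i+1}s_i-s_i\xi_i=\theta,\qquad \xi_js_i=s_i\xi_j\quad(j\neq i,i+1),\\
 [\xi_i,x_j]=-\theta x_{\min(i,j)}s_{ij}\quad(j\neq i),\qquad
 [\xi_i,x_i]=x_i+\theta\sum_{j\neq i}x_{\min(i,j)}s_{ij}.
\end{gathered}
\end{equation}
Let $H_n$ be the algebra generated by $\C[x]\rtimes S_n$ and commuting elements
$\xi_i$, subject to \eqref{eq:rel}. The elements $x^l\xi^mw$, with $w\in S_n$, span
$H_n$. They form a basis, since the corresponding operators are linearly independent.

We use the following facts from \cite{Opdam95,KS}, with the order of the variables
adapted to \eqref{eq:xi}. Let $\theta$ be an indeterminate. The polynomials have a
basis of joint eigenvectors of the $\xi_i$. The eigenvalues on each of them are a
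permutation of the numbers $\lambda_i+\theta(n-i)$, for a unique partition $\lambda$.
The span $W_\lambda$ of the eigenvectors belonging to $\lambda$ is stable under $S_n$
and contains $P_\lambda$. The operator $\Phi=x_1s_1s_2\cdots s_{n-1}$ satisfies
\begin{equation}\label{eq:Phi}
 \xi_1\Phi=\Phi(\xi_n+1),\qquad \xi_{i+1}\Phi=\Phi\xi_i\quad(i<n).
\end{equation}

\subsection{Differential Galois groups}
For the Picard--Vessiot theory of integrable systems see \cite[Appendix~D]{vdPS}. Let
$Y$ be a fundamental matrix of such a system over $K$, and let $E=K(Y)$. The group
$\Gal(E/K)$ consists of the constant invertible matrices $g$ such that $Yg$ satisfies
every polynomial relation over $K$ that $Y$ satisfies. It contains the monodromy
group. If $K'\supseteq K$ is a differential field of meromorphic germs, then
$\Gal(EK'/K')$ is the closed subgroup fixing $E\cap K'$. It is normal when $K'/K$ is a
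Picard--Vessiot extension.

We also need the \textbf{Goursat--Kolchin--Ribet lemma} \cite[Section~1.8]{Katz}.
Suppose that a subalgebra of a finite product of simple Lie algebras maps onto each
factor. Then either it is the whole product, or its image in the product of some two
factors is the graph of an isomorphism.

\subsection{Generic parameters}
\begin{lemma}\label{lem:generic}
The parameters are generic in each of the following cases.
\begin{enumerate}
\item The $a_k$ and $b_c$ are linearly independent over $\Q$ modulo $\Q+\Q\theta$.
\item $N-p$ is odd, \textup{(G1)} holds, and no $r_c-u_k$ lies in $\Z+\Z\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the operators in (G2) are irreducible. Let $G_1$ be the Galois group of
one of them.

(1) Condition (G1) is clear. The ratios of the eigenvalues of the monodromy at $0$ to
the last eigenvalue are multiplicatively independent. Hence this monodromy lies in a
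maximal torus of $GL_N$ that is contained in $\C^\times G_1$. If $p=N$, the monodromy
at $1$ is a pseudo-reflection whose special eigenvalue is not a root of unity, so it
generates a connected algebraic group. The component group of $G_1$ is the Galois
group of an algebraic extension, so it is generated by these local monodromies.
Therefore $\C^\times G_1$ is connected and irreducible, and it contains a maximal
torus of $GL_N$. It equals $GL_N$, and taking commutators gives $G_1\supseteq SL_N$.

(2) By (G1), the set of exponents at $0$ modulo $\Z$ is not invariant under a nonzero
translation. So the operator is not Kummer induced. By \cite[Theorem~3.6]{Katz}, an
irreducible hypergeometric operator with $N-p$ odd that is not Kummer induced has
$G_1\supseteq SL_N$.
\end{proof}

\section{The differential system}\label{sec:system}
Put
\[
 R(z)=\prod_{c=1}^N(z-r_c),\qquad U(z)=\prod_{k=1}^p(z-u_k),\qquad
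 L=R(\xi_1)-U(\xi_1)x_1\in H_n .
\]
Let $L_1$ be the differential operator obtained from $L$ by moving all permutations
to the right and replacing them by $1$. Let $L_i=s_{1i}L_1s_{1i}$ for $i\geq2$.

\subsection{Examples}
In one variable, $L$ is the operator \eqref{eq:classical}. For $\hyper11(a;b)$ one
finds
\[
 x_i^{-1}L_i=x_i\partial_i^2+(b-x_i)\partial_i-a
 +\theta\sum_{j\neq i}\frac{x_j}{x_i-x_j}(\partial_i-\partial_j).
\]
At $\theta=\frac12$ this is Muirhead's operator.

\subsection{The general case}
\begin{prop}\label{prop:eq}
We have $L_iF=0$ for all $i$.
\end{prop}
\begin{proof}
Since $F$ is symmetric, it suffices to show $LF=0$. We may take $\theta$, $\ua$ and
$\ub$ to be indeterminates. Let $\Gamma$ act on $W_\lambda$ by the scalar
$(\ua)_\lambda/(\ub)_\lambda$. It commutes with the $\xi_i$, and $F=\Gamma e$, where
$e=e^{x_1+\dots+x_n}$.

Take a joint eigenvector $g\in W_\lambda$ on which $\xi_n$ has the eigenvalue
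$\lambda_i+\theta(n-i)$. By \eqref{eq:Phi}, $\Phi g$ lies in $W_\mu$, where $\mu$ is
$\lambda$ with a box added in row $i$. The eigenvalue of $\xi_1$ on $\Phi g$ is
$z=\lambda_i+1+\theta(n-i)$. By \eqref{eq:ru},
\[
 \frac{(\ua)_\mu}{(\ua)_\lambda}=U(z),\qquad
 \frac{(\ub)_\mu}{(\ub)_\lambda}=R_0(z),\qquad\text{where } R(z)=zR_0(z).
\]
Hence $R_0(\xi_1)\Gamma\Phi=U(\xi_1)\Phi\Gamma$. Since $\xi_1e=x_1e=\Phi e$, we obtain
\[
 R(\xi_1)F=R_0(\xi_1)\Gamma\Phi e=U(\xi_1)\Phi F=U(\xi_1)x_1F.\qedhere
\]
\end{proof}

For the induction we allow $n\geq1$ and arbitrary complex $\theta$, $r_c$ and $u_k$.
In particular $r_N$ need not vanish. Let $M=M_n(r)$ be the $H_n$-module with one
generator $v$ and the relations
\[
 wv=v\quad(w\in S_n),\qquad Lv=0 .
\]
Put $\varepsilon=1$ if $p=N$ and $\varepsilon=0$ otherwise. Let
$\delta=\prod_i(1-\varepsilon x_i)$.

\begin{prop}\label{prop:free}
For all values of the parameters, $M[\delta^{-1}]$ is a free
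$\C[x,\delta^{-1}]$-module with basis $\xi^mv$, $0\leq m_i<N$.
\end{prop}
\begin{proof}
Filter $M$ by the degree in $\xi$. Conjugating $Lv=0$ by $s_{1i}$ and using
\eqref{eq:rel}, we see that $(1-\varepsilon x_i)\xi^m\xi_i^Nv$ has degree less than
$|m|+N$. So the listed elements span.

Adding the same constant to all the $\xi_i$ is an automorphism of $H_n$. Hence we may
assume $r_N=0$. The construction of $M$ and the spanning argument work over the
polynomial ring $\mathcal A=\C[\theta,r_1,\dots,r_q,u_1,\dots,u_p]$, and the
construction commutes with specialization. It is therefore enough to prove
independence over $\mathcal A[x]$.

By Proposition~\ref{prop:eq}, a relation gives an identity $\sum_mg_m\xi^mF=0$ with
$g_m\in\mathcal A[x]$. If the relation is nontrivial, divide it by a power of $\theta$
so that some $g_m$ is nonzero at $\theta=0$. At $\theta=0$ we have
$\xi_i=\vartheta_i$ and $F=\prod_if(x_i)$, where $f$ is the classical series with
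indeterminate parameters. The operator \eqref{eq:classical} is then irreducible, so
$f,\vartheta f,\dots,\vartheta^{N-1}f$ are linearly independent over the polynomials.
The same follows for the products $\prod_i\vartheta_i^{m_i}f(x_i)$. This is a
contradiction.
\end{proof}

The adjoint action of a symmetric polynomial in $x$ on $H_n$ is locally nilpotent, so
we may localize at $\delta\Delta^2$. By \eqref{eq:xi}, the $\vartheta_i$ then act on
$\mathcal M=M[(\delta\Delta)^{-1}]$ and make it an $S_n$-equivariant integrable
connection. Since $\xi^m=\vartheta^m+(\text{lower order})$, the elements
$\vartheta^mv$, $0\leq m_i<N$, are also a basis. The element $L$ commutes with the
permutations of $x_2,\dots,x_n$. Hence, with
$\mathcal D=K\langle\partial_1,\dots,\partial_n\rangle$,
\begin{equation}\label{eq:Dmod}
 K\otimes\mathcal M=\mathcal D/(\mathcal DL_1+\dots+\mathcal DL_n).
\end{equation}
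So the space $V=V_n(r)$ of analytic solutions of $L_1f=\dots=L_nf=0$ on the chamber
$0<x_1<\dots<x_n<1$ has dimension $N^n$. We identify a solution $f$ with the
homomorphism $\varphi$ from $\mathcal M$ to functions that has $\varphi(v)=f$. We
write $G=G_n(r)$ for the Galois group.

\subsection{Restriction to \texorpdfstring{$x_1=0$}{x1=0}}
Let $n\geq2$ and $x'=(x_2,\dots,x_n)$. Let $e_c$ be the $c$-th unit vector of $\C^N$.

\begin{prop}\label{prop:res}
Suppose that $r_c-r_d\notin\Z$ for $c\neq d$. Then $V=\bigoplus_{c=1}^NV_c$, where
$V_c$ consists of the solutions of the form
\begin{equation}\label{eq:lead}
 f=x_1^{r_c}(x_2\cdots x_n)^{-\theta}\bigl(g(x')+x_1g_1(x')+\cdots\bigr).
\end{equation}
The map $f\mapsto g$ is an isomorphism from $V_c$ onto $V_{n-1}(r+\theta e_c)$. Let
$G'$ be the Galois group over $\C(x')$ of the direct sum of these $N$ systems, each
twisted by $(x_2\cdots x_n)^{-\theta}$. Then $G'$, acting on $\bigoplus_cV_c$, is a
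subgroup of $G$.
\end{prop}
\begin{proof}
\emph{The quotient module.} By \eqref{eq:rel}, $x_1M$ is stable under all the $\xi_j$
and $x_j$, and under the permutations of $x'$. On $M/x_1M$ the terms of
\eqref{eq:rel} with $\min(i,j)=1$ vanish. So the $x_j$ and $\xi_j$ with $j\geq2$,
together with the permutations of $x'$, define an action of $H_{n-1}$ that commutes
with $\xi_1$. The quotient is generated by $v$ over $H_{n-1}[\xi_1]$.

In the quotient, $Lv=0$ becomes $R(\xi_1)v=0$. Write $v=\sum_cv_c$ with
$\xi_1v_c=r_cv_c$. For any polynomial $h$, \eqref{eq:rel} gives
\[
 s_1h(\xi_1)=h(\xi_2)s_1-\theta\,\frac{h(\xi_2)-h(\xi_1)}{\xi_2-\xi_1}.
\]
Thus the relation $s_1Lv=0$ in $M$ reduces to
\[
 \Bigl(R(\xi_2)-\theta\,\frac{R(\xi_2)-R(\xi_1)}{\xi_2-\xi_1}\Bigr)v
 \equiv U(\xi_2)x_2v \pmod{x_1M}.
\]
On $v_c$ the operator on the left is
$(\xi_2-r_c-\theta)\prod_{d\neq c}(\xi_2-r_d)$. We obtain a surjection
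$\bigoplus_cM_{n-1}(r+\theta e_c)\to M/x_1M$. After inverting $\delta$, both sides are
free of rank $N^n$ by Proposition~\ref{prop:free}. So the map becomes an isomorphism.

\emph{The solutions.} Write the connection as $\vartheta_iY=A_iY$ in a basis of
$\mathcal M$, near a general point of $x_1=0$, that is adapted to this direct sum.
The $A_i$ are regular there. By \eqref{eq:xi}, $\vartheta_1$ acts on
$\mathcal M/x_1\mathcal M$ as $\xi_1$. For $j\geq2$, $\vartheta_j$ acts as
$\vartheta_j'-\theta$, where $\vartheta'_j$ is the connection in $n-1$ variables. Thus
$\Lambda=A_1(0,x')$ is the scalar $r_c$ on the $c$-th block.

Distinct eigenvalues of $\Lambda$ do not differ by integers. The Frobenius method
gives a convergent series $B=1+\sum_{k\geq1}B_k(x')x_1^k$, with rational $B_k$, such
that $\vartheta_1B=A_1B-B\Lambda$. For $j\geq2$ put
$\tilde A_j=B^{-1}(A_jB-\vartheta_jB)$. Integrability gives
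$\vartheta_1\tilde A_j=[\Lambda,\tilde A_j]$, which forces $\tilde A_j=A_j(0,x')$.
Hence
\begin{equation}\label{eq:Y}
 Y=B(x)\,x_1^{\Lambda}\,Z(x')
\end{equation}
is a fundamental matrix, where $Z$ is a block diagonal fundamental matrix of the
twisted direct sum. This proves the first two assertions.

\emph{The group.} Let $\Psi(x,Y)=0$ be a polynomial relation. Substitute
\eqref{eq:Y} and collect equal powers of $x_1$. The result is a convergent series
$\sum_\sigma x_1^\sigma\Psi_\sigma(x',Z)$. Here $\sigma$ runs over finitely many
progressions $\sigma_0+\Z_{\geq0}$, and each $\Psi_\sigma$ is a polynomial in $Z$ over
$\C(x')$. Every $\Psi_\sigma(x',Z)$ vanishes. For $g\in G'$ it follows that
$\Psi_\sigma(x',Zg)=0$, and hence that $\Psi(x,Yg)=0$. Thus $g\in G$.
\end{proof}

\subsection{Interchanging two variables}
Put $t=e^{2\pi i\theta}$ and $\beta_c=e^{2\pi ir_c}$. For $j=1,2$ let $X_j\in GL(V)$ be
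the monodromy obtained by moving $x_j$ counterclockwise along the circle centered at
$0$. Let $(Tf)(x)$ be the value at $s_1x$ of the continuation of $f$ along a
counterclockwise half-turn of $x_1$ and $x_2$ about their midpoint. The system is
symmetric, so $T\in GL(V)$. The operator $T$ comes from an automorphism of the
Picard--Vessiot field that preserves $K$ and permutes the $\partial_i$. Hence $T$
normalizes $G$. In the braid group of the punctured plane we have
\begin{equation}\label{eq:braid}
 X_1X_2=X_2X_1,\qquad X_2=TX_1T .
\end{equation}

\begin{lemma}\label{lem:hecke}
We have $(T-1)(T+t^{-1})=0$.
\end{lemma}
\begin{proof}
The connection matrices are polynomial in $\theta$, so by continuity we may assume
$2\theta\notin\Z$. Near a general point of the wall $x_1=x_2$, choose a basis of
$M[\delta^{-1}]$ consisting of vectors that are even or odd under $s_1$. By
\eqref{eq:xi}, the connection has a logarithmic pole along the wall. Its residue is
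$0$ on the even vectors and $-2\theta$ on the odd ones.

So $V$ is the sum of two subspaces. The first consists of holomorphic solutions, which
are determined by their values on the wall at the even vectors. The second consists of
holomorphic multiples of $(x_2-x_1)^{-2\theta}$, which are determined by their leading
coefficients at the odd vectors. Since $(T\varphi)(m)(x)=\varphi(s_1m)(s_1x)$, the
operator $T$ acts on these subspaces by $1$ and by $-e^{-2\pi i\theta}$.
\end{proof}

Now assume (G1). We split each $V_c$ according to the exponents at $x_2=0$, using
Proposition~\ref{prop:res} again, or the Frobenius method if $n=2$. This gives
$V_c=\bigoplus_dV_{cd}$ with $\dim V_{cd}=N^{n-2}$. By \eqref{eq:lead},
\begin{equation}\label{eq:eig}
 X_1=\beta_c,\qquad X_2=\beta_d\,t^{\delta_{cd}-1}\qquad\text{on }V_{cd},
\end{equation}
where $\delta_{cd}$ is the Kronecker symbol. Let $\pi_{cd}$ be the projection of $V$
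onto $V_{cd}$.

\begin{lemma}\label{lem:mix}
Assume \textup{(G1)} and $t\neq1$. Then $T$ commutes with $\pi_{cc}$ and is the
identity on $V_{cc}$. For $c\neq d$, $T$ preserves $V_{cd}\oplus V_{dc}$ and is not
scalar there. Moreover $T\pi_{cd}T^{-1}$ has nonzero components in both
$\Hom(V_c,V_d)$ and $\Hom(V_d,V_c)$.
\end{lemma}
\begin{proof}
By \eqref{eq:braid}, $T$ commutes with $X_1X_2$. By (G1) and \eqref{eq:eig}, the
eigenspaces of $X_1X_2$ are the $V_{cc}$ and the $V_{cd}\oplus V_{dc}$. On $V_{cc}$,
\eqref{eq:braid} gives $T^2=1$. Lemma~\ref{lem:hecke} and $t\neq1$ then give $T=1$.

On $V_{cd}\oplus V_{dc}$ write $T=(T_{ij})$ in block form. Lemma~\ref{lem:hecke} gives
$T^{-1}=tT-(t-1)$, and therefore $TX_1=X_2T^{-1}=tX_2T-(t-1)X_2$. The diagonal blocks
of this identity show that $T_{11}$ and $T_{22}$ are the scalars
\[
 T_{11}=\frac{(1-t^{-1})\beta_d}{\beta_d-\beta_c},\qquad
 T_{22}=\frac{(1-t^{-1})\beta_c}{\beta_c-\beta_d}.
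\]
Their sum is $1-t^{-1}$, and the quadratic relation yields
\[
 T_{12}T_{21}=T_{11}T_{22}+t^{-1}
 =\frac{(t\beta_c-\beta_d)(\beta_c-t\beta_d)}{t^2(\beta_c-\beta_d)^2}.
\]
This is nonzero by (G1), so all four blocks are invertible. The off-diagonal blocks
of $T\pi_{cd}T^{-1}$ are $tT_{11}T_{12}$ and $-tT_{22}T_{21}$.
\end{proof}

\section{The Galois group}\label{sec:galois}

\subsection{An example}
Take $\hyper32$ with $n=2$. The space $V$ has dimension $9$. It is the sum of the
solution spaces of three classical equations, whose exponents at $0$ are
\[
 (r_1+\theta,r_2,r_3),\qquad(r_1,r_2+\theta,r_3),\qquad(r_1,r_2,r_3+\theta).
\]
For $\theta=1$ these equations are contiguous, and $G'$ contains a single diagonal
copy of $SL_3$. For $\theta=\frac12$ and generic parameters they have different
exponent differences modulo $\Z$. This will force $G'$ to contain
$SL_3\times SL_3\times SL_3$, which generates $SL_9$ together with its conjugate
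by $T$.

\subsection{The general case}
Conditions (G1) and (G2) make sense for arbitrary $r$ and for $n\geq1$. We prove the
theorem in this form.

\begin{thmA}
Assume \textup{(G1)} and \textup{(G2)}. Suppose that $t\neq1$, and that $t\neq-1$ if
$N=2$. Then $G_n(r)\supseteq SL(V)$.
\end{thmA}
\begin{proof}
For $n=1$ this is (G2). Let $n\geq2$ and $\mathfrak g=\Lie G$. The hypotheses pass
from $(n,r)$ to $(n-1,r+\theta e_c)$, and a twist changes a Galois group only by
scalars. By induction, the image of $G'$ in $GL(V_c)$ contains $SL(V_c)$ for each $c$.

\emph{Step 1: $\mathfrak g$ contains $\mathfrak s=\bigoplus_c\mathfrak{sl}(V_c)$.}
The image of $\Lie G'$ in $\bigoplus_c\mathfrak{pgl}(V_c)$ maps onto each factor.
Suppose that it is not the whole sum. Then for some $c\neq d$ its image in
$\mathfrak{pgl}(V_c)\oplus\mathfrak{pgl}(V_d)$ is the graph of an isomorphism. The
graph is stable under $G'$, and $X_2\in G'$. So $\Ad X_2$ has the same eigenvalues on
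the two factors.

Let $j\neq c$. By \eqref{eq:eig}, $t\beta_c/\beta_j$ is an eigenvalue on
$\mathfrak{pgl}(V_c)$. The eigenvalues on $\mathfrak{pgl}(V_d)$ have the form
$t^{\delta_{dk}-\delta_{dl}}\beta_k/\beta_l$. By (G1), equality requires
$(k,l)=(c,j)$, and then $t=t^{-\delta_{dj}}$. The choice $j=d$ gives $t^2=1$. If
$N\geq3$, a choice $j\notin\{c,d\}$ gives $t=1$. Either way the hypotheses are
contradicted.

So the image is the whole sum, and the derived algebra of $\Lie G'$ is $\mathfrak s$.
Proposition~\ref{prop:res} gives $\mathfrak s\subseteq\mathfrak g$.

\emph{Step 2: the off-diagonal blocks.}
For $c\neq d$ the element $\pi_{cd}-\pi_{cc}$ lies in $\mathfrak{sl}(V_c)$. Since $T$
normalizes $\mathfrak g$, we have
\begin{equation}\label{eq:elt}
 T\pi_{cd}T^{-1}-\pi_{cc}\in\mathfrak g .
\end{equation}
By Lemma~\ref{lem:mix}, this element has nonzero components in $\Hom(V_c,V_d)$ and
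$\Hom(V_d,V_c)$.

Suppose that $\dim V_c=N^{n-1}\geq3$. Each $\Hom(V_c,V_d)$ with $c\neq d$ is an
irreducible $\mathfrak s$-module that occurs exactly once in $\End V$. Since
$\mathfrak g$ is an $\mathfrak s$-submodule of $\End V$, it contains all of these
spaces. They generate $\mathfrak{sl}(V)$.

\emph{Step 3: the case $N=n=2$.}
Now the $\mathfrak s$-modules $\Hom(V_1,V_2)$ and $\Hom(V_2,V_1)$ are isomorphic. An
isomorphism is the adjoint $\psi\mapsto\psi^*$ with respect to area forms on $V_1$ and
$V_2$. If $\mathfrak g$ contains both modules, we are done. Otherwise, by
\eqref{eq:elt}, the off-diagonal part of $\mathfrak g$ is $\{\psi+\kappa\psi^*\}$ for
some $\kappa\neq0$. Together with $\mathfrak s$, this space forms the Lie algebra
$\mathfrak{sp}(V)$ of a symplectic form on $V$.

A matrix that is scalar on $V_1$ and on $V_2$ normalizes this space only if it is
scalar on $V$. Hence $[\mathfrak g,\mathfrak g]=\mathfrak{sp}(V)$, and $T$ is a
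symplectic similitude. Its eigenvalues therefore form two pairs with equal products.
By Lemmas~\ref{lem:hecke} and~\ref{lem:mix} they are $1,1,1,-t^{-1}$. This forces
$t=-1$, which is excluded.
\end{proof}

\subsection{Algebraic relations}
We return to the parameters \eqref{eq:ru}. The series $F$ converges near $0$ and
continues to a nonzero element of $V$.

\begin{proof}[Proof of Theorem~B]
Suppose that $\Psi\bigl(x,(\vartheta^mF)_m\bigr)=0$, where $0\leq m_i\leq q$ and
$\Psi$ is a polynomial over $K$. The same relation holds for $gF$ whenever $g\in G$.
By Theorem~A it holds for every nonzero $f\in V$. At a general point $x$, the map
$f\mapsto(\vartheta^mf(x))_m$ is an isomorphism from $V$ onto $\C^{N^n}$. Hence
$\Psi=0$.

By \eqref{eq:Dmod}, every element of $\mathcal D$ is congruent modulo
$\sum_i\mathcal DL_i$ to a $K$-linear combination of these $\vartheta^m$. So the
equations $L_iF=0$ reduce any differential equation for $F$, linear or algebraic, to a
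polynomial relation among the $\vartheta^mF$. We have just seen that such a relation
is trivial.
\end{proof}

\section{Reduction to fewer variables}\label{sec:reduction}

\subsection{Integral values of \texorpdfstring{$1/\alpha$}{1/alpha}}
Let $\rho=(n-1,\dots,1,0)$. Opdam \cite{Opdam89} gives a differential operator
$S_\theta$, with coefficients in $K$, such that
\begin{equation}\label{eq:opdam}
 S_\theta P^{(\theta)}_\mu
 =\prod_{i<j}\bigl(\mu_i-\mu_j+\theta(j-i-1)\bigr)\,P^{(\theta+1)}_{\mu-\rho}.
\end{equation}
The right side is zero if two of $\mu_1,\dots,\mu_n$ are equal. On symmetric functions,
$S_\theta$ agrees up to sign with $\Delta^{-1}\prod_{i<j}(\xi_j-\xi_i-\theta)$.

\begin{prop}\label{prop:shift}
Let $\theta=k$ be a positive integer, and suppose that no entry of $\ua$ or $\ub$ is an
integer. Let $\underline A$ and $\underline B$ be obtained from $\ua$ and $\ub$ by
subtracting $(n-1)k$ from every entry. Then
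\begin{equation}\label{eq:shift}
 \hyper pq(\ua;\ub;x;1/k)
 =\prod_{j=0}^{n-1}\frac{(\underline B)_{kj}}{(\underline A)_{kj}}\cdot
 S_{k-1}\cdots S_1S_0\prod_{i=1}^n\hyper pq(\underline A;\underline B;x_i).
\end{equation}
\end{prop}
\begin{proof}
The product of the classical series is
\[
 \sum_\ell\ \prod_{i=1}^n
 \frac{(\underline A)_{\ell_i}}{(\underline B)_{\ell_i}\,\ell_i!}\ m_\ell ,
\]
summed over partitions $\ell$. By \eqref{eq:opdam}, the operator $S_{k-1}\cdots S_0$
annihilates $m_\ell$ unless $\ell=\lambda+k\rho$ for a partition $\lambda$. In that
case it sends $m_\ell$ to $d_\ell P^{(k)}_\lambda$, where
\[
 d_\ell=\prod_{i<j}\ \prod_{s=0}^{k-1}(\ell_i-\ell_j-s).
\]
Grouping the boxes in each row of $\lambda$ by their leg length gives
$h_\lambda=d_\ell^{-1}\prod_i\ell_i!$. Finally,
$\prod_i(\underline A)_{\ell_i}=(\ua)_\lambda\prod_{j=0}^{n-1}(\underline A)_{kj}$,
and likewise for $\underline B$.
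\end{proof}

\begin{example}
We have $S_0=\Delta^{-1}\prod_{i<j}(\vartheta_i-\vartheta_j)$. For $k=1$ the right side
of \eqref{eq:shift} is therefore a multiple of
$\Delta^{-1}\det\bigl(\vartheta_i^{\,n-j}\hyper pq(\underline A;\underline B;x_i)\bigr)$.
This is a form of the Gross--Richards formula. The value $k=2$ gives the quaternionic
case.
\end{example}

\subsection{The general case}
\begin{proof}[Proof of Theorem~C]
Let $\theta\in\Z$. No $b_c$ is an integer, by (G1). No $a_k$ is an integer, since the
operators in (G2) are irreducible. Proposition~\ref{prop:shift} then expresses $F$ as
a polynomial over $K$ in holonomic functions of one variable.

In the remaining cases Theorem~A applies. Let $E$ be the Picard--Vessiot field of the
system, and put $d=N^n$. We will use the following fact twice. If a group lies between
$SL(V)$ and $GL(V)$, then each of its normal subgroups either consists of scalars or
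contains $SL(V)$.

Suppose that $F$ lies in a tower as in Section~\ref{ss:main}. We may work at a general
base point and enlarge the fields. So we may assume that $K_0=E_1\cdots E_n$, where
$E_i$ is a Picard--Vessiot extension of $K$ generated by functions independent of
$x_i$. We may also assume that each $K_{j+1}/K_j$ is a Picard--Vessiot extension whose
group is finite or lies in $GL_{d-1}$. We claim that
\begin{equation}\label{eq:claim}
 \Gal(EK_j/K_j)\supseteq SL(V)\qquad\text{for all }j .
\end{equation}

Fix $i$. Move $x_i$ along a loop that encircles one other variable, and keep all the
other variables fixed. The resulting monodromy is trivial on $E_i$. By symmetry its
action on $V$ is conjugate to $T^2=(1-t^{-1})T+t^{-1}$, which is not scalar by
Lemma~\ref{lem:mix}. So the normal subgroup $\Gal(EE_i/E_i)$ of $G$ contains $SL(V)$.

Let $\mathcal K_i$ be the normal subgroup of $\Gal(EK_0/K)$ that fixes $E_i$. Its image
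in $G$ is $\Gal(EE_i/E_i)$. The iterated commutator
$[\mathcal K_1,[\mathcal K_2,\dots,[\mathcal K_{n-1},\mathcal K_n]\dots]]$ lies in
$\bigcap_i\mathcal K_i=\Gal(EK_0/K_0)$. Since $SL(V)$ is perfect, the image of this
commutator contains $SL(V)$. This proves \eqref{eq:claim} for $j=0$.

Next, $\Gal(EK_{j+1}/K_{j+1})$ is normal in $\Gal(EK_j/K_j)$. The quotient is a
quotient of $\Gal(K_{j+1}/K_j)$, so its dimension is at most $(d-1)^2<d^2-1$. If
\eqref{eq:claim} holds for $j$, the normal subgroup therefore cannot consist of
scalars. Hence \eqref{eq:claim} holds for $j+1$.

Since $F\in K_s$, it follows that $F$ is a nonzero vector of $V$ fixed by $SL(V)$. This
is impossible.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{The excluded case}
If $q=1$ and $2\theta$ is odd, Step~1 of the proof of Theorem~A breaks down, because
the two restricted systems have the same exponent differences modulo $\Z$. This case
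includes the real $\hyper21$, for which the reduction \cite{GuR} at scalar matrices is
known. We make no assertion about it.

\subsection{Special parameters}
In one variable, self-dual parameters give orthogonal and symplectic groups, and
certain rational parameters give finite or imprimitive groups \cite{BH,Katz}.
Proposition~\ref{prop:free} and Lemma~\ref{lem:hecke} hold for all parameters, so they
could serve as the starting point for a similar list in $n$ variables.

\subsection{Two alphabets and \texorpdfstring{$q$}{q}-analogs}
We have not determined the Galois group of the two-alphabet series of \cite{CS}. Nor
have we determined the difference Galois groups of the series attached to Macdonald
polynomials, whose $q$-difference equations are given in \cite{Chen}.

\end{document}
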